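\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,bbm,mathrsfs}
\usepackage[all]{xy}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\title{Homological splitting for Leibniz modules: arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kring}{\mathbbm{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\dev}{\mathscr{D}}
\newcommand{\der}{\mathbf{D}}
\newcommand{\Lie}{\mathsf{Lie}}
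\newcommand{\Leib}{\mathsf{Leib}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\rhom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\lten}{\otimes^{\mathbb{L}}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\sy}{^{\mathrm{s}}}
\newcommand{\as}{^{\mathrm{a}}}
\newcommand{\asinv}{^{\mathbf{asym}}}
\newcommand{\lext}{\mathscr{E}_l}
\newcommand{\rext}{\mathscr{E}_r}
\newcommand{\LPhi}{\mathbb{L}\Phi}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\per}{\mathrm{per}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Powell's splitting theorem concerns Ext between two symmetric, or two antisymmetric, modules over a Leibniz algebra. It is extended here to a long exact sequence valid for any two modules. The sequence splits naturally for a class of modules that includes the mixed cases, and the obstruction to splitting is identified. Over $\mathfrak{gl}_2$, no formula of Powell's type holds for all coefficients. For semisimple Leibniz algebras, the sequence yields rigidity and rationality theorems for Ext between infinite-dimensional modules.
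\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Leibniz algebra and $\h=\g_{\mathrm{Lie}}$ its largest Lie quotient. A basic problem is to describe $\ext^*_\Leib$, formed in $\g$-modules, in terms of $\ext^*_\Lie$, formed in $\h$-modules.

An $\h$-module $N$ gives a symmetric $\g$-module $N\sy$ and an antisymmetric one $N\as$. Every $\g$-module $V$ is an extension
\[
0\rightarrow K\as \rightarrow V\rightarrow S\sy\rightarrow 0
\]
of such modules \cite{LP93}. The pair $X=(K\subset V)$ will be called a {\em dévissage} of $V$. There is a smallest and a largest choice of $K$, each functorial in $V$.

Loday and Pirashvili \cite{LP96} calculated Ext between the finite-dimensional simple Leibniz modules of a simple Lie algebra. They used spectral sequences that require the first variable to be symmetric or antisymmetric. Their method was carried over to other Leibniz algebras in \cite{MW} and \cite{BW}, the former using the vanishing theorem of \cite{FW}. Write $FN=N\otimes\g$ and $GN=\hom_\kring(\g,N)$. For arbitrary $\g$, Powell \cite[Theorem 1]{Pow} proved:
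\begin{align}
\ext^n_\Leib(N_1\sy,N_2\sy)&\cong \ext^n_\Lie(N_1,N_2)\oplus\ext^{n-1}_\Leib((FN_1)\as,N_2\sy),\label{eqn:P1}\\
\ext^n_\Leib(N_1\as,N_2\as)&\cong \ext^n_\Lie(N_1,N_2)\oplus\ext^{n-1}_\Leib(N_1\as,(GN_2)\sy).\label{eqn:P2}
\end{align}
In each case a Lie term splits off, and the complement is an Ext group from an antisymmetric module to a symmetric one.

The aim here is to remove the hypotheses on both coefficients. Two constructions are needed. The first is an abelian category $\dev$ containing the dévissages, which supplies the Lie term. The second is the enveloping algebra $Q$ of Mostovoy's dg Lie algebra \cite{Mos}, which supplies the complement. A dévissage $X$ of $V$ augments the Leibniz chain complex of $V$ to a dg $Q$-module $\Phi X$. Likewise, a dévissage $Y$ of $W$ gives a dg $Q$-module $\Psi Y$, which calculates the Leibniz cohomology of $W$ in positive degrees.

In the following statements, $X=(K\subset V)$ and $Y=(L\subset W)$ are dévissages, with quotients $S=V/K$ and $T=W/L$.

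\begin{THM}\label{THM:les}
(Theorem \ref{thm:les}, with Propositions \ref{prop:Q_U} and \ref{prop:ext_dev}.)
For any Leibniz algebra $\g$ and any $\g$-modules $V$, $W$, there is a long exact sequence, natural in $X$ and $Y$:
\[
\cdots\rightarrow\ext^n_\dev(X,Y)\stackrel{\omega}{\rightarrow}\ext^n_\Leib(V,W)\rightarrow\ext^n_Q(\Phi X,\Psi Y)\stackrel{\delta}{\rightarrow}\ext^{n+1}_\dev(X,Y)\rightarrow\cdots .
\]
The outer terms are built from Ext of $\h$-modules, through natural long exact sequences
\begin{gather*}
\cdots\rightarrow\ext^n_\Lie(S,[W\rightarrow GL])\rightarrow\ext^n_\dev(X,Y)\rightarrow\ext^n_\Lie(K,L)\rightarrow\cdots,\\
\cdots\rightarrow\ext^n_Q(\Phi X,\Psi Y)\rightarrow\ext^n_\Lie(\Phi X,\Psi Y)\rightarrow\ext^{n-1}_\Lie(F\Phi X,\Psi Y)\rightarrow\cdots.
\end{gather*}
In particular, $\ext^n_\Leib(V,W)\cong\ext^n_Q(\Phi X,\Psi Y)$ for $n\geq \mathrm{cd}(\h)+2$.
\end{THM}

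This range is optimal for every non-zero finite-dimensional $\g$ (Example \ref{exam:sharp}).

A dévissage is {\em split} if it comes with a decomposition $V=K\oplus S$ of $\h$-modules. The $\g$-module $V$ is then encoded by an $\h$-linear map $FS\rightarrow K$, which may be arbitrary, or equivalently by its adjoint $S\rightarrow GK$.

\begin{THM}\label{THM:split}
(Theorem \ref{thm:split}.)
Suppose that $X$ and $Y$ are split, and put $C=\mathrm{cone}(FS\rightarrow K)$ and $D=[T\rightarrow GL]$. There is a natural isomorphism
\[
\ext^*_\Leib(V,W)\cong\ext^*_\dev(X,Y)\oplus\ext^*_\Leib(C\as,D\sy).
\]
The second summand is included by Yoneda product with natural classes $V\rightarrow C\as$ and $D\sy\rightarrow W$.
\end{THM}

The cases $K=L=0$ and $S=T=0$ are \eqref{eqn:P1} and \eqref{eqn:P2}. The case $K=T=0$ gives a splitting of $\ext^*_\Leib(N_1\sy,N_2\as)$ (Corollary \ref{cor:mixed}).

One would like Theorem \ref{THM:split} to hold for all modules. This is false, and the next result describes the failure. It uses classes $o(X)\in\ext^1_\Lie(S,\Phi X)$ and $o'(Y)\in\ext^1_\Lie(\Psi Y,L)$, which vanish for split dévissages.

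\begin{THM}\label{THM:limits}
(Theorems \ref{thm:obstruction}, \ref{thm:cd} and \ref{thm:gl2}.)
\begin{enumerate}
\item If $o(X)=0$ and $o'(Y)=0$, then $\delta=0$. Conversely, $o(X)=0$ if $\delta$ vanishes for $(X,D\sy)$ for all complexes $D$, and $o'(Y)=0$ if $\delta$ vanishes for $(C\as,Y)$ for all complexes $C$.
\item The canonical maps $\ext^*_\Lie(V/V_0,N)\rightarrow\ext^*_\Leib(V,N\sy)$ and $\ext^*_\Lie(N,W\asinv)\rightarrow\ext^*_\Leib(N\as,W)$ are injective for all $V,W,N$ if and only if $\mathrm{cd}(\h)\leq 1$. Here $V/V_0$ is the largest symmetric quotient and $W\asinv$ the largest antisymmetric submodule.
\item Let $\g=\mathfrak{gl}_2$, in characteristic zero. There is no assignment, natural or not, of a bounded below chain complex $C(V)$ and a bounded below cochain complex $D(W)$ of $\h$-modules to finitely generated $\g$-modules such that $\ext^n_\Leib(V,W)\cong\ext^n_\Leib(C(V)\as,D(W)\sy)$ for $n\gg0$.
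\end{enumerate}
\end{THM}

For semisimple algebras, such a reduction does exist in high degrees, and more can be said.

\begin{THM}\label{THM:ss}
(Theorem \ref{thm:ss}.)
Let $\g$ be finite-dimensional in characteristic zero, with $\h$ semisimple of dimension $d>0$ and exponents $m_1,\ldots,m_r$. Let $V$ and $W$ be arbitrary $\g$-modules.
\begin{enumerate}
\item For $n\geq d+2$, one has $\ext^n_\Leib(V,W)\cong\ext^n_\Lie(\Phi X,\Psi Y)\cong\ext^n_\Leib((\Phi X)\as,(\Psi Y)\sy)$.
\item If $\ext^n_\Leib(V,W)$ vanishes for $d$ consecutive values $n\geq d+3$, then it vanishes for all $n\geq d+3$.
\item If $V$ and $W$ are finitely generated, then $\sum_n\dim\ext^n_\Leib(V,W)\,t^n$ is a polynomial divided by $\prod_i(1-t^{2m_i})$. Its pole at $t=1$ has order $\dim(\sigma(V)\cap\sigma'(W))$, for closed cones $\sigma(V)$ and $\sigma'(W)$ in a weighted affine $r$-space. Every closed cone occurs as some $\sigma(V)$.
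\end{enumerate}
\end{THM}

Conceptually, the derived category of $\dev$ is glued from two copies of that of $\h$-modules, and the forgetful functor to the derived category of $\g$-modules has kernel $\der(Q)$. Recollements of this shape, and their link with singularity categories, are known for any idempotent in a ring (see Kalck and Yang \cite{KY}); a related gluing appears in the work of Land and Tamme \cite{LT}. What is needed here is the choice of $\dev$ and the explicit identification of the kernel and its adjoints. Dévissages are close to modules in the category of linear maps of \cite{LP98}. For the smallest dévissage, $\Phi X$ is the module constructed in \cite[Section 3.2]{Mos}. Parts (2) and (3) of Theorem \ref{THM:ss} are modelled on the theory of complete intersections \cite{AB}.

\subsection{Conventions and Notation}
\begin{enumerate}
\item The ground field is $\kring$, and $(-)^\sharp$ denotes (graded) linear duality. Leibniz algebras are right Leibniz algebras. Modules over Lie, associative and dg algebras are right modules unless stated otherwise.
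\item $U$ denotes $U(\h)$. Its global dimension is the cohomological dimension $\mathrm{cd}(\h)$.
\item $\der(-)$ is the unbounded derived category and $[1]$ raises homological degree. For complexes, $\ext^n(X,Y)=\hom_\der(X,Y[n])$.
\item $[N\rightarrow N']$ is a complex in cohomological degrees $0$ and $1$. If $N$ and $N'$ are complexes, it denotes the total complex.
\end{enumerate}

\tableofcontents

\section{Background}\label{sect:background}

This Section puts Leibniz modules in a convenient form and recalls the dg algebra $Q$.

\subsection{Modules over a Leibniz algebra}

The product of $\g$ satisfies $x(yz)=(xy)z-(xz)y$, and $\h$ is the quotient of $\g$ by the span of the squares. The image of $x$ in $\h$ is written $\bar x$, and $\g$ is an $\h$-module by $x\bar y=xy$. A $\g$-module is a vector space $V$ with left and right actions such that
\begin{equation}\label{eqn:axioms}
v(xy)=(vx)y-(vy)x,\qquad x(vy)=(xv)y-(xy)v,\qquad x(yv)=(xy)v-(xv)y.
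\end{equation}
It is symmetric if $xv=-vx$ and antisymmetric if $xv=0$, for all $x$ and $v$. The $\g$-modules are the modules over an associative algebra $UL(\g)$, and Leibniz cohomology is given by $HL^*(\g;W)\cong\ext^*_\Leib(U\as,W)$ \cite[Theorems 2.3 and 3.4]{LP93}.

\begin{nota}
For an $\h$-module $N$, give $FN=N\otimes\g$ and $GN=\hom_\kring(\g,N)$ the diagonal actions. Let $f_N:FN\rightarrow N$ be the natural $\h$-linear map $n\otimes x\mapsto n\bar x$.
\end{nota}

The functors $F$ and $G$ are exact, $F$ is left adjoint to $G$, and $F$ preserves free modules.

\begin{lem}\label{lem:t}
Setting $t(v\otimes x)=vx+xv$ identifies $\g$-modules with $\h$-modules $V$ equipped with an $\h$-linear map $t:FV\rightarrow V$ such that $(t-f_V)\circ Ft=0$.
\end{lem}

\begin{proof}
The first relation in \eqref{eqn:axioms} says that the right action is an action of $\h$. The second says that the left action $t-f_V:FV\rightarrow V$ is $\h$-linear. Given the second, the third is equivalent to $x(vy+yv)=0$.
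\end{proof}

Put $V_0=\mathrm{im}(t)$ and $V\asinv=\{v\mid xv=0\ \forall x\in\g\}$. The dévissages of $V$ correspond to the $\h$-submodules $K$ with $V_0\subset K\subset V\asinv$.

\subsection{The enveloping dg algebra}

\begin{defn}
(Cf. \cite{Mos}.) Let $Q=Q(\g)$ be the dg algebra generated by $U$ in degree $0$ and by elements $e_x$ of homological degree $1$, linear in $x\in\g$, with
\[
e_x\bar y-\bar y e_x=e_{xy},\qquad \partial e_x=\bar x.
\]
\end{defn}

Thus $Q$ is the smash product of $U$ with the tensor algebra on $\g$. Each $Q_n$ is $U$-free on either side, and $N\otimes_UQ_n=F^nN$. Hence $-\otimes_UQ$ and $\hom_U(Q,-)$ preserve quasi-isomorphisms; they give the left and right adjoints to restriction $\der(Q)\rightarrow\der(U)$.

A dg $Q$-module is a complex $P$ of $\h$-modules with $\h$-linear maps $FP_n\rightarrow P_{n+1}$, $p\otimes x\mapsto pe_x$, such that
\begin{equation}\label{eqn:dg}
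\partial(pe_x)=(\partial p)e_x+(-1)^{|p|}p\bar x.
\end{equation}
Since $H_0(Q)=\kring$, the action of $\h$ on $H_*(P)$ is trivial.

\begin{lem}\label{lem:nak}
Let $Q$ be any non-negatively graded dg algebra with $H_0(Q)=\kring$, and let $P$, $P'$ be dg modules with $H_{<i}(P)=0$ and $H^{<j}(P')=0$.
\begin{enumerate}
\item $\ext^n_Q(P,P')$ is zero for $n<i+j$ and is $\hom_\kring(H_iP,H^jP')$ for $n=i+j$.
\item If $P\lten_Q\kring$ is acyclic, then so is $P$. If it has finite-dimensional total homology, then $P$ is obtained from $Q$ by finitely many shifts and cones.
\end{enumerate}
\end{lem}

\begin{proof}
The usual truncations form a $t$-structure on $\der(Q)$ whose heart is the category of vector spaces. This gives (1). One has $H_i(P)\cong H_i(P\lten_Q\kring)$, which gives the first part of (2). For the second, take $i$ with $H_i(P)\neq0$ and choose cycles to define $H_i(P)\otimes Q[i]\rightarrow P$. Replacing $P$ by the cone of this map lowers $\dim H_*(P\lten_Q\kring)$, and one concludes by induction.
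\end{proof}

\begin{prop}\label{prop:Q_U}
For dg $Q$-modules $P$ and $P'$, there is a natural long exact sequence
\[
\cdots\rightarrow\ext^n_Q(P,P')\rightarrow\ext^n_\Lie(P,P')\rightarrow\ext^{n-1}_\Lie(FP,P')\rightarrow\ext^{n+1}_Q(P,P')\rightarrow\cdots.
\]
\end{prop}

\begin{proof}
Consider the $Q$-linear map $FP\otimes_UQ\rightarrow P\otimes_UQ$ of degree one sending $p\otimes x\otimes q$ to $p\otimes e_xq-pe_x\otimes q$. It commutes with $\partial$ by \eqref{eqn:dg}, and its composite with the action map to $P$ is zero. As a map $\bigoplus_{n\geq1}F^nP\rightarrow\bigoplus_{n\geq0}F^nP$, it is the inclusion plus a term lowering $n$. It is therefore injective, with image complementary to $F^0P=P$. This gives a short exact sequence
\[
0\rightarrow(FP\otimes_UQ)[1]\rightarrow P\otimes_UQ\rightarrow P\rightarrow0,
\]
to which one applies $\ext^*_Q(-,P')$.
\end{proof}

\section{The category of dévissages}\label{sect:dev}

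This Section embeds the dévissages in an abelian category and calculates Ext there.

\subsection{Definition and adjunctions}

\begin{defn}
An object of $\dev$ is a pair of $\h$-modules $X=(K,V)$ with $\h$-linear maps $\iota:K\rightarrow V$ and $\tau:FV\rightarrow K$ such that $\tau\circ F\iota=f_K$. Morphisms are pairs of $\h$-linear maps commuting with $\iota$ and $\tau$.
\end{defn}

The category $\dev$ is abelian, with kernels, cokernels and sums formed componentwise. The map $t=\iota\tau$ satisfies $(t-f_V)\circ F\iota=0$, so it makes $V$ a $\g$-module by Lemma \ref{lem:t}. This defines an exact functor $\omega:X\mapsto V$, which preserves sums. The objects with $\iota$ injective are precisely the dévissages.

\begin{defn}
The split dévissage associated to an $\h$-linear map $\theta:FS\rightarrow K$ is $(K\subset K\oplus S)$, with $\tau=(f_K,\theta)$. For an $\h$-module $N$:
\begin{enumerate}
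\item $N\as$ is the case $K=N$, $S=0$, and $N\sy$ is the case $K=0$, $S=N$;
\item $\lext(N)$ is associated to the identity of $FN$;
\item $\rext(N)$ is associated to the evaluation map $FGN\rightarrow N$.
\end{enumerate}
The same symbols denote the underlying $\g$-modules.
\end{defn}

There are short exact sequences in $\dev$
\begin{equation}\label{eqn:E}
0\rightarrow(FN)\as\rightarrow\lext(N)\rightarrow N\sy\rightarrow0,\qquad
0\rightarrow N\as\rightarrow\rext(N)\rightarrow(GN)\sy\rightarrow0.
\end{equation}
Their images under $\omega$ are the extensions of \cite[Proposition 7.1]{Pow}, the second of which comes from \cite{LP96}.

\begin{prop}\label{prop:adj}
For $X=(K,V)$ in $\dev$ and an $\h$-module $N$, there are natural isomorphisms
\begin{gather*}
\hom_\dev(N\as,X)\cong\hom_\Lie(N,K),\\
\hom_\dev(\lext(N),X)\stackrel{\omega}{\cong}\hom_\Leib(\lext(N),V)\cong\hom_\Lie(N,V),\\
\hom_\dev(X,\rext(N))\stackrel{\omega}{\cong}\hom_\Leib(V,\rext(N))\cong\hom_\Lie(V,N).
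\end{gather*}
They remain valid for complexes, with $\ext^*$ in place of $\hom$. In particular, for complexes $C$, $D$ of $\h$-modules,
\begin{equation}\label{eqn:orth}
\ext^*_\dev(C\as,D\sy)=0.
\end{equation}
\end{prop}

\begin{proof}
A map $\alpha:N\rightarrow K$ extends uniquely to the morphism $(\alpha,\iota\alpha)$. Compatibility with $\tau$ is the identity $\tau\circ F(\iota\alpha)=f_K\circ F\alpha=\alpha f_N$.

A map $\beta:N\rightarrow V$ extends uniquely to $\lext(N)\rightarrow X$. The components must be $\alpha=\tau\circ F\beta$ and $(\iota\alpha,\beta)$, and these define a morphism by the same identity. A $\g$-linear map out of $\lext(N)$ is also determined by its restriction to $N$, since $FN=t(N\otimes\g)$. This proves the second line.

Let $(\beta,\gamma):V\rightarrow N\oplus GN$ be $\g$-linear. Compatibility with $t$ forces
\[
\gamma(v)(x)=\beta(t(v\otimes x))-\beta(v)\bar x.
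\]
Conversely, for any $\h$-linear $\beta$, this formula defines an $\h$-linear $\gamma$ with $\gamma\iota=0$, and $(\beta\iota,(\beta,\gamma))$ is a morphism of $\dev$. This proves the third line.

All these adjunctions are between exact functors, so they pass to derived categories.
\end{proof}

It follows that $U\as$ and $\lext(U)$ are compact projective objects which together generate $\dev$, and that $\omega\lext(U)\cong UL(\g)$. Every subobject of a projective object is therefore a dévissage.

\subsection{Calculating $\ext$ in $\dev$}

\begin{prop}\label{prop:ext_dev}
Let $X=(K\subset V)$ be a dévissage with quotient $S$, and let $Y=(L,W)$ be an object of $\dev$ or a complex. There is a natural long exact sequence
\[
\cdots\rightarrow\ext^n_\Lie(S,[W\rightarrow GL])\rightarrow\ext^n_\dev(X,Y)\rightarrow\ext^n_\Lie(K,L)\rightarrow\cdots,
\]
where $W\rightarrow GL$ is adjoint to $\tau$. In particular, $\ext^*_\dev(X,D\sy)\cong\ext^*_\Lie(S,D)$. If $Y$ is an object, then $\ext^n_\dev(X,Y)=0$ for $n\geq\mathrm{cd}(\h)+2$.
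\end{prop}

\begin{proof}
Apply $\ext^*_\dev(-,Y)$ to $0\rightarrow K\as\rightarrow X\rightarrow S\sy\rightarrow0$. Proposition \ref{prop:adj} identifies the term coming from $K\as$. For the other term, let $P\rightarrow S$ be a free resolution. By \eqref{eqn:E}, the cone of $(FP)\as\rightarrow\lext(P)$ is a projective resolution of $S\sy$. Applying $\hom_\dev(-,Y)$ gives the total complex of
\[
\hom_U(P,W)\rightarrow\hom_U(FP,L),\qquad\beta\mapsto\tau\circ F\beta,
\]
which is $\hom_U(P,[W\rightarrow GL])$.
\end{proof}

\section{Resolutions and derived functors}\label{sect:functors}

This Section constructs a functor $J:\der(Q)\rightarrow\der(\dev)$ and describes its two adjoints by Leibniz complexes.

\subsection{The functor $J$ and its right adjoint}

\begin{defn}
For a dg $Q$-module $P$, let $JP$ be the complex $(P\subset P\oplus P\epsilon)$ in $\dev$, where $\epsilon$ is a symbol of degree one and
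\[
\partial(p\epsilon)=(\partial p)\epsilon+(-1)^{|p|}p,\qquad\tau(p\otimes x)=p\bar x,\qquad\tau(p\epsilon\otimes x)=pe_x.
\]
For a homogeneous $Q$-linear map $\phi$, set $(J\phi)(p+p'\epsilon)=\phi(p)+\phi(p')\epsilon$.
\end{defn}

Equation \eqref{eqn:dg} says exactly that $\tau$ commutes with $\partial$. The functor $J$ is a dg functor. The complex $\omega JP$ is a cone on the identity of $P$, so it is acyclic; hence $J$ preserves quasi-isomorphisms. There is a short exact sequence of complexes
\begin{equation}\label{eqn:J}
0\rightarrow P\as\rightarrow JP\rightarrow P[1]\sy\rightarrow0.
\end{equation}

Since $Q_n=FQ_{n-1}$, one has $(JQ)_0=U\as$ and $(JQ)_n=\lext(Q_{n-1})$ for $n\geq1$. Thus $JQ$ is a bounded below complex of projectives. Moreover, $JQ/U\as$ is a bounded below complex of sums of copies of $\lext(U)$, so it lies in the localizing subcategory of $\der(\dev)$ generated by $\lext(U)$.

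\begin{defn}
For a complex $Y$ in $\dev$, let $\Psi_0Y=\hom_\dev(JQ,Y)$, a dg $Q$-module through the left action of $Q$ on $JQ$. Put $\Psi Y=(\Psi_0Y)[1]$.
\end{defn}

\begin{prop}\label{prop:psi}
The functor $J:\der(Q)\rightarrow\der(\dev)$ is fully faithful, with right adjoint $\Psi_0$.
\end{prop}

\begin{proof}
One has $JP=P\otimes_QJQ$, which gives the adjunction on complexes. Both functors preserve quasi-isomorphisms, so the adjunction passes to derived categories.

Restriction to $U\as\subset JQ$ is a surjection $\Psi_0JP\rightarrow P$, left inverse to the unit. Its kernel calculates $\ext^*_\dev(JQ/U\as,JP)$. This vanishes because $\ext^*_\dev(\lext(U),JP)=H^*(\omega JP)=0$. Hence the unit is a quasi-isomorphism.
\end{proof}

\begin{rem}\label{rem:psi}
For a dévissage $Y=(L\subset W)$, the complex $\Psi Y$ has the form
\[
L\stackrel{\iota}{\rightarrow}W\rightarrow\hom_\kring(\g,W)\rightarrow\hom_\kring(\g^{\otimes2},W)\rightarrow\cdots,
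\]
with $L$ in cohomological degree $-1$. Since $\omega JQ$ is acyclic, its terms of positive degree form a free $UL(\g)$-resolution of $U\as$. Therefore $H^{-1}(\Psi Y)=0$, $H^0(\Psi Y)=W\asinv/L$ and $H^n(\Psi Y)=HL^n(\g;W)$ for $n\geq1$.
\end{rem}

\subsection{The left adjoint}

\begin{defn}
Let $X=(K,V)$ be an object of $\dev$. Write $v\mapsto\bar v$ for the projection onto $S=\mathrm{coker}(\iota)$. Define
\[
\Phi X=S[-1]\oplus(V\otimes_UQ),
\]
where $Q$ acts on $V\otimes_UQ$ by right multiplication, and
\[
\bar v\,e_x=xv\otimes1,\qquad\partial\bar v=0,\qquad\partial(v\otimes q)=\bar v\,q+v\otimes\partial q.
\]
\end{defn}

The action is well defined, since the left action $FV\rightarrow V$ is $\h$-linear and vanishes on the image of $F\iota$. Equation \eqref{eqn:dg} holds on $V\otimes_UQ$ by construction, and it holds on $S$ because $\overline{xv}=-\bar v\bar x$. Then $\partial^2$ is $Q$-linear and vanishes on the generators $S$ and $V$, so $\Phi X$ is a dg $Q$-module. The functor $\Phi$ is extended to complexes by totalization.

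\begin{rem}\label{rem:phi}
The quotient complex $\Phi X/S[-1]$ is the Leibniz chain complex of $V$, as written out in \cite[Remark 6.2]{Pow}. For a dévissage, $H_{-1}(\Phi X)=0$ and $H_0(\Phi X)=K/V_0$.
\end{rem}

\begin{prop}\label{prop:phi}
The left derived functor $\LPhi:\der(\dev)\rightarrow\der(Q)$ is left adjoint to $J$. If $X$ is a dévissage, then $\LPhi X\cong\Phi X$, and the unit $\eta:X\rightarrow J\Phi X$ is given by $v\mapsto v+\bar v\epsilon$.
\end{prop}

\begin{proof}
A morphism from an object $X$ to $(JP)_n$ has the form $v\mapsto b(v)+c(v)\epsilon$. Here $b:V\rightarrow P_n$ and $c:V\rightarrow P_{n-1}$ are $\h$-linear maps subject to
\[
c\iota=0,\qquad b(v)\bar x+c(v)e_x=b(vx+xv).
\]
These conditions say that $c$ factors through $S$ and that $c(v)e_x=b(xv)$. Equivalently, $v\mapsto b(v)$ and $\bar v\mapsto c(v)$ define a $Q$-linear map $\phi:\Phi X\rightarrow P$ of degree $n$.

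The resulting bijection $\hom_Q(\Phi X,P)\rightarrow\hom_\dev(X,JP)$ is $\phi\mapsto J\phi\circ\eta$. It respects differentials, since $\partial(v+\bar v\epsilon)=\bar v-\bar v=0$. Being natural, it extends to complexes $X$. As $J$ preserves acyclicity, $\Phi$ preserves K-projectivity, which gives the derived adjunction.

By the snake lemma, $X\mapsto S$ is exact on short exact sequences of dévissages, hence so is $\Phi$. All syzygies of a dévissage $X$ are dévissages. Applying $\Phi$ to a projective resolution of $X$ thus gives a resolution of $\Phi X$.
\end{proof}

\begin{cor}\label{cor:values}
For complexes $C$ and $D$ of $\h$-modules,
\[
\LPhi(C\as)\cong C\otimes_UQ,\qquad\Psi(D\sy)\cong\hom_U(Q,D),\qquad\LPhi\lext(C)\cong0\cong\Psi\rext(D).
\]
For dévissages $X=(K\subset V)$ and $Y=(L\subset W)$, with quotients $S$ and $T$, there are distinguished triangles
\[
FS\otimes_UQ\rightarrow K\otimes_UQ\rightarrow\Phi X\rightarrow,\qquad
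\Psi Y\rightarrow\hom_U(Q,T)\rightarrow\hom_U(Q,GL)\rightarrow.
\]
\end{cor}

\begin{proof}
The first two formulae follow from the definitions. By Proposition \ref{prop:adj} and the acyclicity of $\omega JP$, both $\ext^*_\dev(\lext(C),JP)$ and $\ext^*_\dev(JP,\rext(D))$ vanish for all $P$. This gives the third formula. By \eqref{eqn:E}, it follows that $\Phi(S\sy)\cong\Phi((FS)\as)[1]$ and $\Psi(L\as)[1]\cong\Psi((GL)\sy)$, whence the triangles.
\end{proof}

\section{Comparing $\ext$ for arbitrary modules}\label{sect:ext}

This Section establishes the long exact sequence and then studies when it splits.

\subsection{The long exact sequence}

\begin{thm}\label{thm:les}
For $X$ and $Y$ in $\der(\dev)$, there is a natural long exact sequence
\[
\cdots\rightarrow\ext^n_\dev(X,Y)\stackrel{\omega}{\rightarrow}\ext^n_\Leib(\omega X,\omega Y)\rightarrow\ext^n_Q(\LPhi X,\Psi Y)\stackrel{\delta}{\rightarrow}\ext^{n+1}_\dev(X,Y)\rightarrow\cdots.
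\]
Up to sign, $\delta(\phi)=\kappa\circ J\phi\circ\eta$, where $\eta:X\rightarrow J\LPhi X$ is the unit and $\kappa:J\Psi_0Y\rightarrow Y$ the counit. Moreover, $J$ identifies $\der(Q)$ with the kernel of $\omega$ on $\der(\dev)$.
\end{thm}

\begin{proof}
Let $Y'$ be the cone of $\kappa$. This is functorial in the complex $Y$ and preserves quasi-isomorphisms. The map $\omega Y\rightarrow\omega Y'$ is a quasi-isomorphism, and $\Psi_0Y'$ is acyclic by Proposition \ref{prop:psi}.

The claim is that, for all $X$, the map
\begin{equation}\label{eqn:local}
\omega:\ext^*_\dev(X,Y')\rightarrow\ext^*_\Leib(\omega X,\omega Y')
\end{equation}
is bijective. The objects $X$ with this property form a localizing subcategory. It contains $\lext(U)$ by Proposition \ref{prop:adj}, hence also $JQ/U\as$. It contains $JQ$, for which both sides vanish. It therefore contains $U\as$ as well. Since $U\as$ and $\lext(U)$ generate $\der(\dev)$, the claim follows.

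Now apply $\ext^*_\dev(X,-)$ to the triangle $Y\rightarrow Y'\rightarrow J\Psi Y\rightarrow$, and use \eqref{eqn:local} and Proposition \ref{prop:phi}. This gives the sequence and the formula for $\delta$. Finally, if $\omega Y$ is acyclic, then \eqref{eqn:local} with $X=Y'$ gives $Y'\cong0$, so that $Y\cong J\Psi_0Y$.
\end{proof}

Theorem \ref{THM:les} follows, using Propositions \ref{prop:Q_U}, \ref{prop:ext_dev} and \ref{prop:phi}. By \eqref{eqn:orth} and Corollary \ref{cor:values}, one also obtains:

\begin{cor}\label{cor:as}
For complexes $C$ and $D$ of $\h$-modules,
\[
\ext^*_\Leib(C\as,D\sy)\cong\ext^*_Q(C\otimes_UQ,\hom_U(Q,D))\cong\ext^*_\Lie(C\otimes_UQ,D).
\]
\end{cor}

\subsection{The splitting theorem}

Let $X=(K\subset V)$ and $Y=(L\subset W)$ be the split dévissages associated to $\theta:FS\rightarrow K$ and $\theta':FT\rightarrow L$. Put $C=\mathrm{cone}(\theta)$ and $D=[T\rightarrow GL]$, using the adjoint of $\theta'$.

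By Proposition \ref{prop:adj}, the inclusion $S\subset V$ gives a morphism $\lext(S)\rightarrow X$. It restricts to $\theta:(FS)\as\rightarrow K\as$ and induces the identity of $S\sy$, so its cone is quasi-isomorphic to $C\as$. Likewise, the projection $W\rightarrow L$ gives a morphism $Y\rightarrow\rext(L)$, which is the identity on $L\as$ and induces $T\sy\rightarrow(GL)\sy$. One thus has natural distinguished triangles
\[
\lext(S)\rightarrow X\stackrel{\lambda}{\rightarrow}C\as\rightarrow,\qquad
D\sy\stackrel{\rho}{\rightarrow}Y\rightarrow\rext(L)\rightarrow.
\]

\begin{thm}\label{thm:split}
The map
\[
\ext^*_\dev(X,Y)\oplus\ext^*_\Leib(C\as,D\sy)\rightarrow\ext^*_\Leib(V,W),\qquad(\alpha,\beta)\mapsto\omega\alpha+\omega\rho\circ\beta\circ\omega\lambda
\]
is an isomorphism, natural in $\theta$ and $\theta'$.
\end{thm}

\begin{proof}
Naturality in Theorem \ref{thm:les} with respect to $\lambda$ and $\rho$ gives a commutative square
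\[
\xymatrix{
\ext^*_\Leib(C\as,D\sy)\ar[r]\ar[d]&\ext^*_Q(\LPhi(C\as),\Psi(D\sy))\ar[d]\\
\ext^*_\Leib(V,W)\ar[r]&\ext^*_Q(\Phi X,\Psi Y).
}
\]
The top map is bijective by \eqref{eqn:orth}. The right hand map is bijective because $\LPhi\lext(S)$ and $\Psi\rext(L)$ vanish. Hence the left hand map provides a section of the bottom one, and this splits the long exact sequence.
\end{proof}

For $X=N\as$, the morphism $\lambda$ is the identity; for $X=N\sy$, it is the class of $\lext(N)$, up to sign. Similarly, $\rho$ is the identity for $Y=N\sy$ and the class of $\rext(N)$, up to sign, for $Y=N\as$. With Proposition \ref{prop:ext_dev}, this recovers \eqref{eqn:P1} and \eqref{eqn:P2}, including Powell's description of the inclusions. The mixed case reads as follows.

\begin{cor}\label{cor:mixed}
For $\h$-modules $N_1$ and $N_2$, there is a natural isomorphism
\[
\ext^n_\Leib(N_1\sy,N_2\as)\cong\ext^n_\Lie(N_1,[N_2\rightarrow GN_2])\oplus\ext^{n-2}_\Leib((FN_1)\as,(GN_2)\sy).
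\]
The second summand is included by $\beta\mapsto[\rext(N_2)]\circ\beta\circ[\lext(N_1)]$.
\end{cor}

\begin{exam}\label{exam:sharp}
Let $\g\neq0$ be finite-dimensional and put $d=\dim\h=\mathrm{cd}(\h)$. By the proof of Proposition \ref{prop:ext_dev}, $\ext^{d+1}_\dev(\kring\sy,U\as)$ is the cokernel of the map $\ext^d_\Lie(\kring,U)\rightarrow\ext^d_\Lie(\g,U)$ induced by $f_\kring=0$. By Poincaré duality it has dimension $\dim\g$. By Theorem \ref{thm:split} it injects into $\ext^{d+1}_\Leib(\kring,U\as)$. So the range in Theorem \ref{THM:les} cannot be enlarged.
\end{exam}

\subsection{The obstruction to splitting}

\begin{defn}
For dévissages $X$ and $Y$, let $o(X):S[-1]\rightarrow\Phi X$ be the inclusion and $o'(Y):\Psi Y\rightarrow L[1]$ the projection. Both are considered as morphisms in $\der(U)$.
\end{defn}

An $\h$-linear section $S\rightarrow V$ is a null-homotopy of $o(X)$, and an $\h$-linear retraction $W\rightarrow L$ is a null-homotopy of $o'(Y)$.

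\begin{thm}\label{thm:obstruction}
Let $X$ and $Y$ be dévissages.
\begin{enumerate}
\item If $o(X)=0$ and $o'(Y)=0$, then $\delta=0$ for the pair $(X,Y)$.
\item $o(X)=0$ if and only if $\delta=0$ for $(X,D\sy)$, for every complex $D$.
\item $o'(Y)=0$ if and only if $\delta=0$ for $(C\as,Y)$, for every complex $C$.
\end{enumerate}
\end{thm}

\begin{proof}
For any complexes $X$ and $Y$, use \eqref{eqn:J} to form the composites
\[
a_X:X\stackrel{\eta}{\rightarrow}J\LPhi X\rightarrow(\LPhi X)[1]\sy,\qquad
b_Y:(\Psi_0Y)\as\rightarrow J\Psi_0Y\stackrel{\kappa}{\rightarrow}Y.
\]
If $a_X=0$, then $\eta$ factors through $(\LPhi X)\as$. If $b_Y=0$, then $\kappa$ factors through $(\Psi Y)\sy$. When both hold, every composite $\kappa\circ J\phi\circ\eta$ vanishes by \eqref{eqn:orth}, so $\delta=0$.

By \eqref{eqn:orth}, $a_{C\as}=0$ and $b_{D\sy}=0$. For a dévissage $X$, the map $a_X$ is $v\mapsto\bar v\epsilon$; it corresponds to $o(X)$ under the isomorphism of Proposition \ref{prop:ext_dev}. For a dévissage $Y$, the map $b_Y$ corresponds to $o'(Y)$ under the first isomorphism of Proposition \ref{prop:adj}. This proves (1) and the forward implications of (2) and (3).

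Conversely, $\omega$ sends $a_X$ and $b_Y$ to zero, since they factor through objects in the image of $J$. They therefore vanish whenever $\omega$ is injective on the Ext groups containing them.
\end{proof}

The next result determines the algebras for which the Lie term in \eqref{eqn:P1} and \eqref{eqn:P2} still injects when one coefficient is made arbitrary.

\begin{thm}\label{thm:cd}
For a Leibniz algebra $\g$, one has $\mathrm{cd}(\h)\leq1$ if and only if the canonical maps
\[
\ext^*_\Lie(V/V_0,N)\rightarrow\ext^*_\Leib(V,N\sy),\qquad\ext^*_\Lie(N,W\asinv)\rightarrow\ext^*_\Leib(N\as,W)
\]
are injective for all $\g$-modules $V$, $W$ and all $\h$-modules $N$.
\end{thm}

\begin{proof}
These are the maps $\omega$ for the pairs $((V_0\subset V),N\sy)$ and $(N\as,(W\asinv\subset W))$. For both pairs, $\ext^n_Q(\Phi X,\Psi Y)=0$ when $n\leq0$, by Lemma \ref{lem:nak} and Remarks \ref{rem:psi} and \ref{rem:phi}. The maps are thus injective in degrees at most one, which suffices if $\mathrm{cd}(\h)\leq1$.

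Now suppose that $\mathrm{cd}(\h)\geq2$. Choose an exact sequence of $\h$-modules
\[
0\rightarrow M\rightarrow N_0\stackrel{j}{\rightarrow}N_1\stackrel{p}{\rightarrow}\kring\rightarrow0
\]
whose class $\xi\in\ext^2_\Lie(\kring,M)$ is non-zero. Let $u$ be the composite $\lext(N_1)\twoheadrightarrow N_1\sy\rightarrow\rext(N_1)$, where the second map corresponds to the identity of $N_1$ under Proposition \ref{prop:adj}. Explicitly, that map is $n\mapsto(n,\,x\mapsto-n\bar x)$. Let $W$ and $Z$ be the kernel and cokernel of $(\rext(j),u)$. The inclusions $N_i\as\subset\rext(N_i)$ give a morphism of exact sequences
\[
\xymatrix{
0\ar[r]&M\as\ar[r]\ar[d]&N_0\as\ar[r]\ar[d]&N_1\as\ar[r]\ar[d]&\kring\ar[r]\ar[d]&0\\
0\ar[r]&W\ar[r]&\rext(N_0)\oplus\lext(N_1)\ar[r]&\rext(N_1)\ar[r]&Z\ar[r]&0.
}
\]
The module $Z$ is the quotient of $\rext(\kring)$ by the image of $\rext(p)\circ u$. This image is $\kring\as\subset\rext(\kring)$, since $p(n\bar x)=0$. The last vertical map is therefore zero, so the image of $\xi$ in $\ext^2_\Leib(\kring,W)$ is zero.

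The left action of $x$ sends $(n,\phi)\in\rext(N_0)$ to $(\phi(x),-\phi\bar x)$, and sends $(m,n)\in\lext(N_1)$ to $(n\otimes x,-n\bar x)$. As $\g\neq0$, this gives $\rext(N_0)\asinv=N_0$ and $\lext(N_1)\asinv=FN_1$. Hence $W\asinv=M\oplus FN_1$, and $\xi$ remains non-zero in $\ext^2_\Lie(\kring,W\asinv)$.
\end{proof}

\section{Finite-dimensional Leibniz algebras}\label{sect:fd}

In this Section, $\g$ is finite-dimensional and $d=\dim\h$. Then $U$ is noetherian of global dimension $d$. A $\g$-module is finitely generated if and only if it is so over $U$, because $UL(\g)\cong\lext(U)$.

\begin{nota}
Write $\Phi V=\Phi(V_0\subset V)$ and $\Psi W=\Psi(W\asinv\subset W)$. Let $\per(Q)$ be the thick subcategory of $\der(Q)$ generated by $Q$; its objects are called perfect.
\end{nota}

\subsection{Finiteness and realization}

\begin{lem}\label{lem:degrees}
The homology of $\Phi V\lten_Q\kring$ and the cohomology of $\rhom_Q(\kring,\Psi W)$ lie in degrees $0,\ldots,d+1$. They are finite-dimensional if $V$ and $W$ are finitely generated.
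\end{lem}

\begin{proof}
By Corollary \ref{cor:values}, the first is calculated by the cone of $FS\lten_U\kring\rightarrow K\lten_U\kring$, and the second by the fibre of $\rhom_U(\kring,T)\rightarrow\rhom_U(\kring,GL)$. Lie (co)homology vanishes above degree $d$. It is finite-dimensional for the module $U$, hence for any finitely generated module, by taking a finite projective resolution.
\end{proof}

The singularity category $\der_{\mathrm{sg}}(UL(\g))$ is the bounded derived category of finitely generated $\g$-modules modulo the perfect complexes. The following argument is the one used in \cite{KY}, applied to $\dev$.

\begin{prop}\label{prop:sg}
There is an equivalence $\der_{\mathrm{sg}}(UL(\g))\simeq\per(Q)/\thick(\kring)$ sending a module $V$ to $\Phi V$. In particular, each perfect $Q$-module is isomorphic in this quotient to a shift of $\Phi V$, for some finitely generated $\g$-module $V$.
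\end{prop}

\begin{proof}
The category $\dev$ is the category of modules over $B=\mathrm{End}_\dev(\lext(U)\oplus U\as)$. The functor $\omega$ is multiplication by an idempotent $e$ with $eBe=UL(\g)$. The ring $B$ is right noetherian, since both generators have finitely generated components over $U$. It has finite global dimension by Proposition \ref{prop:ext_dev}, since syzygies are dévissages. Thus $\der^b(\mathrm{mod}\,B)=\per(B)$.

The objects of $\dev$ killed by $\omega$ are the sums of copies of $(\kring,0)$, and $(\kring,0)$ is quasi-isomorphic to $J\kring$. The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem 3.2]{Miy}. Applied to $\mathrm{mod}\,B\rightarrow\mathrm{mod}\,eBe$, this gives
\[
\der_{\mathrm{sg}}(UL(\g))\simeq\per(B)/\thick(\lext(U),J\kring).
\]

By Theorem \ref{thm:les}, $J$ identifies $\der(Q)$ with the right orthogonal of the compact object $\lext(U)$. Its left adjoint $\LPhi$ is therefore the quotient by the localizing subcategory generated by $\lext(U)$. By \cite[Theorem 2.1]{Nee}, the induced functor $\per(B)/\thick(\lext(U))\rightarrow\per(Q)$ is fully faithful. Its essential image is triangulated and contains $Q=\Phi(U\as)$, so it is all of $\per(Q)$ by Lemma \ref{lem:nak}. Since $\LPhi J\kring\cong\kring$, the equivalence follows.

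Finally, every object of a singularity category is isomorphic to a shift of a module, namely a high syzygy in a projective resolution.
\end{proof}

\subsection{The semisimple case}

For the rest of this Section, $\kring$ has characteristic zero and $\h\neq0$ is semisimple, with exponents $m_1,\ldots,m_r$. Then $H^*(\h;\kring)$ is an exterior algebra on generators of degrees $2m_i+1$, and these degrees add up to $d$ \cite{Kos}. Let $R=\kring[u_1,\ldots,u_r]$, with $u_i$ in homological degree $2m_i$ and zero differential.

For $N=\kring$, the first part of the next Lemma is the known vanishing of Leibniz homology, due to Ntolo and Pirashvili for Lie algebras (see \cite{Pir} and \cite[Theorem 4.2]{FW}).

\begin{lem}\label{lem:epi}
\begin{enumerate}
\item For a finite-dimensional $\h$-module $N$, the map from $N\otimes_UQ$ to the coinvariants $N_\h$ is a quasi-isomorphism.
\item For dg $Q$-modules $P$ and $P'$ with $H_*(P)$ bounded below, restriction $\ext^*_Q(P,P')\rightarrow\ext^*_\Lie(P,P')$ is bijective.
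\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $N$ has no trivial summand. Then $(N\otimes_UQ)\lten_Q\kring=N\lten_U\kring$ is acyclic by Whitehead's theorem, so $N\otimes_UQ$ is acyclic by Lemma \ref{lem:nak}. This applies to $N=\g$: the span of all products contains the squares and surjects onto $[\h,\h]=\h$, so $\g_\h=0$. The kernel of $\kring\otimes_UQ\rightarrow\kring$ is $(\g\otimes_UQ)[1]$, which is thus acyclic. Complete reducibility now gives (1).

For (2), it suffices to show that $P\otimes_UQ\rightarrow P$ is a quasi-isomorphism. This holds for sums of copies of $\kring$ by (1), hence whenever $H_*(P)$ is bounded. The general case follows by truncation, since $-\otimes_UQ$ preserves the condition $H_{\leq n}=0$.
\end{proof}

\begin{prop}\label{prop:formal}
The dg algebras $Q$ and $R$ are connected by quasi-isomorphisms.
\end{prop}

\begin{proof}
The following facts from rational homotopy theory are used (see \cite[Appendix B]{Qui} and \cite[Sections 19--23]{FHT}). The enveloping algebra functor on dg Lie algebras commutes with homology. For a positively graded dg Lie algebra $\mathfrak l$ of finite type, the Chevalley--Eilenberg coalgebra $C_*\mathfrak l$ is simply connected, its cobar construction is quasi-isomorphic to $U(\mathfrak l)$, and the dual commutative dg algebra $C^*\mathfrak l$ has cohomology algebra $\ext^*_{U(\mathfrak l)}(\kring,\kring)$. The cobar construction preserves quasi-isomorphisms of simply connected coalgebras.

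By its presentation, $Q=U(\mathfrak e)$, where the dg Lie algebra $\mathfrak e$ is the semidirect product of $\h$ with the free graded Lie algebra on $\g[1]$. As $H_0(\mathfrak e)=0$, the subalgebra $\mathfrak l=(\cdots\rightarrow\mathfrak e_2\rightarrow Z_1\mathfrak e)$ is quasi-isomorphic to $\mathfrak e$. It is positively graded and of finite type.

By Lemma \ref{lem:epi}, there are algebra isomorphisms $H(C^*\mathfrak l)\cong\ext^*_Q(\kring,\kring)\cong H^*(\h;\kring)$. This algebra is free graded commutative. It is $C^*\mathfrak a$, for the abelian graded Lie algebra $\mathfrak a$ with basis $u_1,\ldots,u_r$. Choosing cocycles for the generators gives a quasi-isomorphism $C^*\mathfrak a\rightarrow C^*\mathfrak l$. Dualizing and applying the cobar construction gives $Q\simeq U(\mathfrak l)\simeq U(\mathfrak a)=R$.
\end{proof}

Fix the resulting equivalence $\der(Q)\simeq\der(R)$. It preserves homology and the module $\kring$.

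\begin{lem}\label{lem:perfect}
If $V$ and $W$ are finitely generated, then $\Phi V$ and $(\Psi W)^\sharp$ are perfect $R$-modules, and $\Psi W$ has finite-dimensional cohomology in each degree.
\end{lem}

\begin{proof}
Each $H_q(Q)$ is a finite-dimensional trivial module. For finitely generated $N$, the spectral sequence with $E_2^{p,q}=\ext^p_\Lie(H_qQ,N)$ therefore shows that $\hom_U(Q,N)$ has finite-dimensional cohomology in each degree. By Corollary \ref{cor:values}, so does $\Psi W$. Hence $\Psi W\cong(\Psi W)^{\sharp\sharp}$, and $\rhom_R(\kring,\Psi W)$ is dual to $\kring\lten_R(\Psi W)^\sharp$. Now apply Lemmas \ref{lem:degrees} and \ref{lem:nak}.
\end{proof}

\begin{defn}
For finitely generated $V$ and $W$, let $\sigma(V)$ and $\sigma'(W)$ be the supports in $\mathrm{Spec}\,R$ of $H_*(\Phi V)$ and $H^*(\Psi W)^\sharp$, with the origin adjoined. These are {\em closed cones}, meaning zero sets of proper homogeneous ideals.
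\end{defn}

\begin{thm}\label{thm:ss}
Let $V$ and $W$ be $\g$-modules, with dévissages $X$ and $Y$.
\begin{enumerate}
\item For $n\geq d+2$, there are natural isomorphisms
\[
\ext^n_\Leib(V,W)\cong\ext^n_R(\Phi X,\Psi Y)\cong\ext^n_\Lie(\Phi X,\Psi Y)\cong\ext^n_\Leib((\Phi X)\as,(\Psi Y)\sy).
\]
\item If $\ext^n_\Leib(V,W)=0$ for $a\leq n<a+d$, where $a\geq d+3$, then it is zero for all $n\geq d+3$.
\item If $V$ and $W$ are finitely generated, then $\sum_n\dim\ext^n_\Leib(V,W)\,t^n$, summed over $n\geq d+2$, is a polynomial divided by $\prod_i(1-t^{2m_i})$. Its pole at $t=1$ has order $\dim(\sigma(V)\cap\sigma'(W))$. Every closed cone is of the form $\sigma(V)$.
\end{enumerate}
\end{thm}

The series in Theorem \ref{THM:ss} is likewise summed over $n\geq d+2$. In lower degrees the groups can be infinite-dimensional, as is already the case for $\ext^*_\Lie$.

\begin{proof}
(1) The first isomorphism is Theorem \ref{THM:les} and the second is Lemma \ref{lem:epi}. The third follows from Corollary \ref{cor:as}, since $\Phi X\otimes_UQ\simeq\Phi X$ by the proof of Lemma \ref{lem:epi}.

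(2) As $R$ is commutative, $Z=\rhom_R(\Phi V,\Psi W)$ is a dg $R$-module. Its cohomology lies in non-negative degrees and agrees with $\ext^n_\Leib(V,W)$ for $n\geq d+2$. By Lemma \ref{lem:degrees}, the complex
\[
\rhom_R(\kring,Z)\cong\hom_\kring\big(\kring\lten_R\Phi V,\rhom_R(\kring,\Psi W)\big)
\]
has cohomology in degrees at most $2d+2$.

The algebra $\ext^*_R(\kring,\kring)$ is exterior on generators of degrees $2m_i+1$, so its top degree is $d$. Consequently $\rhom_R(\kring,-)$ raises the top degree of a module with bounded cohomology by exactly $d$. It also preserves the bottom degree, by Lemma \ref{lem:nak}.

The hypothesis gives a triangle $Z'\rightarrow Z\rightarrow Z''\rightarrow$, where the cohomology of $Z'$ is bounded and lies in degrees less than $a$, and that of $Z''$ lies in degrees at least $a+d$. Since $2d+2<a+d$, both $\rhom_R(\kring,Z')$ and $\rhom_R(\kring,Z)$ have cohomology in degrees less than $a+d$. So does $\rhom_R(\kring,Z'')$, which forces $Z''\cong0$. Thus $Z$ has bounded cohomology. If $Z$ is not acyclic, its top degree $m$ satisfies $m+d\leq2d+2$, as required.

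(3) By (1) and Lemma \ref{lem:perfect}, $\ext^n_\Leib(V,W)$ is dual, for $n\geq d+2$, to the degree $n$ part of the finitely generated graded $R$-module
\[
H=H_*\big(\Phi V\lten_R(\Psi W)^\sharp\big).
\]
The Hilbert--Serre theorem gives the form of the series. It also shows that the order of the pole is the dimension of the support of $H$.

Let $\mathfrak p$ be a homogeneous prime, with graded residue field $\kring(\mathfrak p)$. For perfect $P$, the prime $\mathfrak p$ lies in the support of $H_*(P)$ if and only if $P\lten_R\kring(\mathfrak p)$ is not acyclic. This follows from Nakayama's lemma, applied successively to a homogeneous regular system of parameters at $\mathfrak p$. The Künneth formula over $\kring(\mathfrak p)$ then shows that the support of $H$ is $\sigma(V)\cap\sigma'(W)$, away from the origin.

Finally, a closed cone is the support of the Koszul complex on a set of homogeneous equations for it. By Proposition \ref{prop:sg}, this complex agrees with a shift of some $\Phi V$ modulo $\thick(\kring)$. The objects of $\thick(\kring)$ are supported at the origin, so $\sigma(V)$ is the given cone.
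\end{proof}

\subsection{Example applications}

\begin{exam}
Let $V$ and $W$ be finite-dimensional. Their dévissages split by Weyl's theorem, so Theorem \ref{thm:split} applies. Corollary \ref{cor:as}, Lemma \ref{lem:epi} and Whitehead's theorem give
\[
\ext^*_\Leib(V,W)\cong\ext^*_\dev(X,Y)\ \oplus\ H^*(\h;\kring)\otimes\hom_\kring\big(H_*(C_\h),H^*(D^\h)\big).
\]
This vanishes above degree $d+2$. For $V=(\g^\sharp)\sy$ and $W=\g\as$, both $H_1(C_\h)$ and $H^1(D^\h)$ are non-zero, so $\ext^{d+2}_\Leib(V,W)\neq0$. The bound $d+3$ in the conclusion of Theorem \ref{thm:ss}(2) is therefore optimal. When $\g$ is a simple Lie algebra, the second summand for this pair starts with the exceptional degree two class found in \cite{LP96}.
\end{exam}

\section{The case of $\mathfrak{gl}_2$}\label{sect:gl2}

This Section shows that the term $\ext^*_Q$ in Theorem \ref{THM:les} cannot, in general, be replaced by an Ext group from antisymmetric to symmetric coefficients.

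Let $\kring$ have characteristic zero and take $\g=\mathfrak{gl}_2=\s\times\z$, where $\s=\mathfrak{sl}_2$ and $\z=\kring z$. Sending $e_x$ to $e_x\otimes1$ for $x\in\s$, and $e_z$ to $1\otimes e_z$, defines a morphism of dg algebras $\pi:Q\rightarrow Q(\s)\otimes Q(\z)$ that is the identity on $U$.

\begin{lem}\label{lem:kunneth}
The morphism $\pi$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cone of $\pi$ is a bounded below complex of free left $U(\s)$-modules, and each of its homology modules is an extension of trivial modules. Its lowest non-zero homology module would have non-zero coinvariants. It therefore suffices to treat $\kring\otimes_{U(\s)}\pi$. Since $\kring\otimes_{U(\s)}Q(\s)\simeq\kring$ by Lemma \ref{lem:epi}, one must show that the projection $\kring\otimes_{U(\s)}Q\rightarrow Q(\z)$ is a quasi-isomorphism.

Filter both sides by the number $p$ of letters $e_z$. This filtration is finite in each degree. As $e_z$ commutes with $U$, the map on the $p$th graded pieces is, up to a shift,
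\[
\kring[z]\otimes\big(\kring\otimes_{U(\s)}Q(\s)\otimes_{U(\s)}\cdots\otimes_{U(\s)}Q(\s)\big)\rightarrow\kring[z],
\]
with $p+1$ factors $Q(\s)$. This is a quasi-isomorphism, by $p+1$ applications of Lemma \ref{lem:epi}.
\end{proof}

In $Q(\z)$ one has $\partial e_z^{2j}=0$ and $\partial e_z^{2j+1}=ze_z^{2j}$. Hence $Q(\z)\simeq\bigoplus_{j\geq0}\kring[2j]$ as a complex of $\kring[z]$-bimodules, and $\kring$ is quasi-isomorphic to the cone of multiplication by $e_z^2$ on $Q(\z)$.

Put $P=Q(\s)\otimes\kring$, a dg $Q$-module through $\pi$. By Lemma \ref{lem:kunneth}, $P$ is perfect, and there is a quasi-isomorphism of complexes of $U$-bimodules
\begin{equation}\label{eqn:periodic}
Q\simeq\bigoplus_{j\geq0}P[2j].
\end{equation}

\begin{lem}\label{lem:dichotomy}
Let $C$ and $D$ be complexes of $\h$-modules, with $H_n(C)=0$ and $H^n(D)=0$ for $n\ll0$. If $C\otimes_UQ$ or $\hom_U(Q,D)$ is acyclic, then $\ext^*_\Leib(C\as,D\sy)=0$. Otherwise it is non-zero in arbitrarily large degrees.
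\end{lem}

\begin{proof}
By Corollary \ref{cor:as} and Lemma \ref{lem:nak}(1), this graded space is zero in the first case and non-zero in the second. By \eqref{eqn:periodic},
\[
\ext^n_\Leib(C\as,D\sy)\cong\prod_{j\geq0}\ext^{n-2j}_\Lie(C\lten_UP,D).
\]
So non-vanishing in degree $n$ implies non-vanishing in degree $n+2$.
\end{proof}

\begin{thm}\label{thm:gl2}
There is a finitely generated Leibniz module $V$ over $\mathfrak{gl}_2$ such that:
\begin{enumerate}
\item $\ext^n_\Leib(V,\kring)=0$ for $n\gg0$;
\item each of $\ext^n_\Leib(V,U\sy)$ and $\ext^n_\Leib(U\as,\kring)$ is non-zero for infinitely many $n$.
\end{enumerate}
Consequently, there are no complexes $C(V')$ for $V'\in\{V,U\as\}$ and $D(W')$ for $W'\in\{\kring,U\sy\}$, bounded as in Lemma \ref{lem:dichotomy}, such that
\[
\ext^n_\Leib(V',W')\cong\ext^n_\Leib(C(V')\as,D(W')\sy)
\]
as vector spaces for all four pairs and all $n\gg0$.
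\end{thm}

\begin{proof}
By Proposition \ref{prop:sg}, choose $V$ with $\Phi V\cong P[m]$ modulo $\thick(\kring)$. For an $\h$-module $N$ and $n\gg0$, Theorem \ref{THM:les} and Corollary \ref{cor:values} give
\[
\ext^n_\Leib(V,N\sy)\cong\ext^n_\Lie(\Phi V,N)\cong\ext^{n-m}_\Lie(P,N).
\]
The second isomorphism holds because $\ext^*_\Lie(-,N)$ is bounded on each object of $\thick(\kring)$.

Take $N=\kring$. By Lemma \ref{lem:epi} for $\s$, one has $\ext^*_{U(\s)}(Q(\s),\kring)=\kring$. The Künneth formula then gives $\ext^*_\Lie(P,\kring)\cong H^*(\z;\kring)$, which proves (1).

Take $N=U$. The group $\ext^p_\Lie(\kring,U)$ is one-dimensional for $p=4$ and zero otherwise, so $\ext^{q+4}_\Lie(P,U)\cong H_q(P)^\sharp$. By Proposition \ref{prop:formal} for $\s$, $H_*(P)$ is a polynomial algebra on one class of degree two. This proves the first half of (2). The second half follows from Lemma \ref{lem:dichotomy}, since $\hom_\Leib(U\as,\kring)\neq0$.

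Suppose that complexes as in the statement exist. By (2) and Lemma \ref{lem:dichotomy}, neither $C(V)\otimes_UQ$ nor $\hom_U(Q,D(\kring))$ is acyclic. The same Lemma then shows that $\ext^n_\Leib(C(V)\as,D(\kring)\sy)\neq0$ for arbitrarily large $n$. This contradicts (1).
\end{proof}

\begin{thebibliography}{MW21}

\bibitem[AB00]{AB}
Luchezar L. Avramov and Ragnar-Olaf Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem[BW23]{BW}
Ziwendtaoré Hermann Bamogo and Friedrich Wagemann, \emph{On the Gabriel quiver of extensions of Leibniz algebras}, arXiv:2308.04810.

\bibitem[FHT01]{FHT}
Yves Félix, Stephen Halperin and Jean-Claude Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol. 205, Springer, 2001.

\bibitem[FW21]{FW}
Jörg Feldvoss and Friedrich Wagemann, \emph{On Leibniz cohomology}, J. Algebra \textbf{569} (2021), 276--317.

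\bibitem[Kos50]{Kos}
Jean-Louis Koszul, \emph{Homologie et cohomologie des algèbres de Lie}, Bull. Soc. Math. France \textbf{78} (1950), 65--127.

\bibitem[KY16]{KY}
Martin Kalck and Dong Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. \textbf{301} (2016), 973--1021.

\bibitem[LP93]{LP93}
Jean-Louis Loday and Teimuraz Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. \textbf{296} (1993), 139--158.

\bibitem[LP96]{LP96}
Jean-Louis Loday and Teimuraz Pirashvili, \emph{Leibniz representations of Lie algebras}, J. Algebra \textbf{181} (1996), 414--425.

\bibitem[LP98]{LP98}
Jean-Louis Loday and Teimuraz Pirashvili, \emph{The tensor category of linear maps and Leibniz algebras}, Georgian Math. J. \textbf{5} (1998), 263--276.

\bibitem[LT23]{LT}
Markus Land and Georg Tamme, \emph{$K$-theory and pushouts}, preprint, 2023.

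\bibitem[Miy91]{Miy}
Jun-ichi Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991), 463--483.

\bibitem[Mos19]{Mos}
Jacob Mostovoy, \emph{Differential graded Lie algebras and Leibniz algebra cohomology}, arXiv:1910.03754.

\bibitem[MW21]{MW}
Jean Mugniery and Friedrich Wagemann, \emph{Ext groups in the category of bimodules over a simple Leibniz algebra}, J. Pure Appl. Algebra \textbf{225} (2021), 106637.

\bibitem[Nee92]{Nee}
Amnon Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. École Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[Pir94]{Pir}
Teimuraz Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier \textbf{44} (1994), 401--411.

\bibitem[Pow21]{Pow}
Geoffrey Powell, \emph{Homological splitting results for modules over Leibniz algebras}, arXiv:2109.10768.

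\bibitem[Qui69]{Qui}
Daniel Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\end{thebibliography}

\end{document}
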